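# The term of order one in the ground state fidelity of anharmonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary conformal field theory predicts that the overlap of two critical ground states in one dimension is an exponential of the length times a universal number $g$. We prove this for interacting lattice Hamiltonians with neither an exact solution nor a small parameter: quantum anharmonic chains with arbitrary uniformly convex potentials of bounded curvature. The proof holds in every dimension $d$ and for any number of phonon branches, including cases without conformal symmetry. It gives $g$ as an explicit lattice sum that depends only on the exact elastic constants, the shape of the torus and the boundary conditions. In $d=1$ we obtain the predicted values for periodic and antiperiodic chains, and for the overlap with a gapped state. In $d=2$ we show that $g$ can depend on the aspect ratio and can be smaller than one.

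*Introduction.—* Consider two Hamiltonians $H_1,H_2$ on the same lattice, with normalized ground states $\Psi_1,\Psi_2$. Their fidelity is
$$\mathcal F=|\langle\Psi_1|\Psi_2\rangle|.\tag1$$
Campos Venuti, Saleur and Zanardi [1] argued that, for two critical chains of length $L$ described by free bosons with stiffnesses $\lambda_1,\lambda_2$,
$$\mathcal F\simeq g\,e^{-fL},\qquad g=\sqrt{\frac{\lambda_1+\lambda_2}{2\sqrt{\lambda_1\lambda_2}}}.\tag2$$
Here $g$ is the Affleck–Ludwig factor [2] of an interface between the two theories. They derived (2) for Gaussian models (see also [3]) and checked it numerically on the XXZ chain.

The interface factor is known for general toroidal conformal theories [4], and field theory overlaps have been studied in higher dimensions [5]. For interacting lattice models, the closest analytical result is that of Brockmann and Stéphan [6]. They extracted the boundary factor from a Bethe ansatz formula for the overlap of the XXZ ground state with the Néel product state. On the rigorous side, the central charge has been obtained for weakly perturbed Ising models [7], and Gaussian scaling limits for convex gradient models [8] and for the six-vertex model [9]. To our knowledge, (2) has not been proved for any family of interacting short-range Hamiltonians. A scaling limit does not by itself suffice, because $g$ is the prefactor of an exponentially small number.

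In this paper we prove (2) for anharmonic chains at arbitrary coupling and find its extension to all dimensions. We switch on a mass one length scale at a time. Scales much shorter than $L$ turn out to contribute only to $f$, while scales of order $L$ contribute as in a harmonic crystal. Several tools are borrowed: block-spin mass terms [10], coupled Langevin dynamics [11], and homogenization of the Helffer–Sjöstrand equation [8]. For classical lattice models, the homogenized matrix was identified with the Hessian of the free energy in [12]. We prove the versions needed here, for continuous imaginary time and with an interface.

*Anharmonic crystals and their fidelity.—* Let $\Lambda=\prod_{j=1}^d\mathbb Z/L_j\mathbb Z$. Each site carries a displacement $\phi_x\in\mathbb R^n$ with momentum $p_x$. With $\nabla\phi(x)=(\phi_{x+e_j}-\phi_x)_{j\le d}$, set
$$H_i=\sum_{x\in\Lambda}\Big[\tfrac12|p_x|^2+V_i(\nabla\phi(x))+\tfrac12\mu_i^2|\phi_x|^2\Big].\tag3$$
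We take $\mu_1=0$ and $\mu_2=\mu\ge0$, so both systems are gapless when $\mu=0$. The particle mass and $\hbar$ can be absorbed in the potential without changing the ground state. We assume that $V_i\in C^2(\mathbb R^{nd})$ and
$$0<a_-\le V_i''\le a_+<\infty,\tag4$$
with no restriction on $a_+/a_-$. An example is $V(r)=r^2/2+\alpha\ln\cosh r$ for any $\alpha>0$. Subtracting an affine function, we may suppose that $V_i(0)=0$ and $V_i'(0)=0$.

The boundary conditions are $\phi_{x+L_je_j}=e^{2\pi i\theta_j}\phi_x$ with $\theta_j\in\{0,\frac12\}$. If $\theta\neq0$, the $V_i$ are assumed even. If $\theta=0$, the center of mass decouples, and $\mathcal F$ refers to the relative coordinates. The ground states are then unique and positive.

Let $E_L(u)$ be the ground state energy of the unpinned periodic cube of side $L$ with the strained potential $V(u+\cdot)$, $u\in\mathbb R^{nd}$. The elastic tensor is
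$$A=\lim_{L\to\infty}L^{-d}E_L''(0).\tag5$$
It consists of $n\times n$ blocks $A^{jl}$. Put $V_i^{\rm har}(r)=\frac12r\cdot A_ir$, and let $\mathcal F^{\rm har}$ be the fidelity for these potentials.

**Theorem 1.** *The limit (5) exists and $a_-\le A\le a_+$. There is a constant $c_0=c_0(V_1,V_2,\mu)$ such that, for every fixed $b_*$, as $L\to\infty$ with $L\le L_j\le b_*L$,*
$$\ln\mathcal F=\ln\mathcal F^{\rm har}+c_0|\Lambda|+o(1).\tag6$$

Define the matrices of sound frequencies $\Omega_i(q)=(\sum_{j,l}q_jq_lA_i^{jl})^{1/2}$, and
$$h(q)=\tfrac14\ln\det\Omega_1+\tfrac14\ln\det\Omega_2-\tfrac12\ln\det\frac{\Omega_1+\Omega_2}{2}.\tag7$$
This function is even, nonpositive and homogeneous of degree zero.

**Theorem 2.** *Let $\mu=0$ and $L_j=b_jL$ with fixed $b_j\ge1$. Then $\mathcal F=g\,e^{-f|\Lambda|}(1+o(1))$, where $f$ does not depend on $b$ or $\theta$, and*
$$\ln g=\lim_{R\to\infty}\Big[\sum_{q\in\Gamma\setminus\{0\}}h(q)\chi(q/R)-b_1\cdots b_d\int h(q)\chi(q/R)\,d^dq\Big].\tag8$$
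*Here $\Gamma=\{((m_j+\theta_j)/b_j)_{j\le d}:m\in\mathbb Z^d\}$, and $\chi$ is any smooth compactly supported function equal to one near the origin.*

*Fidelity and path integrals with an interface.—* Add a term $\frac12\langle\phi,M\phi\rangle$ to both Hamiltonians, and set
$$Z_{ij}={\rm Tr}\,e^{-TH_i}e^{-TH_j},\qquad \Phi=\tfrac12\ln Z_{12}-\tfrac14\ln Z_{11}-\tfrac14\ln Z_{22}.\tag9$$
As $T\to\infty$ at fixed $\Lambda$, $\Phi$ tends to the logarithm of the fidelity of the modified ground states. All estimates below are uniform in $T\ge L^2$.

Let $\ell\le L$ be a power of two. We call $M$ an *$\ell$-regulator* if it is an even convolution kernel on $\mathbb Z^d$, supported in $|x|\le K\ell$, with
$$|M(x)|\le K\ell^{-d-2},\qquad M\ge0,\qquad \nabla^*\nabla+M\ge K^{-1}\ell^{-2}.\tag{10}$$
The last two inequalities are between operators. Constants $C,c$ may depend on $K,d,n,a_\pm,b_*$, but not on $\ell,L,T$.

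Let $Q_\ell$ be the average over a cube of side $\ell$. Then $M_\ell=\ell^{-2}Q_\ell^*Q_\ell$ is an $\ell$-regulator, since $|\hat Q_\ell(k)|\ge\frac12$ for $|k|\le c/\ell$. Let $\Pi=Q^*Q$, where $Q$ averages over a box with sides $2L_j$. On the torus, $\Pi$ projects onto constants if $\theta=0$ and vanishes otherwise.

Fix $N\ge1$, and let $\ell_0$ be the power of two with $N\le L/\ell_0<2N$. We use three deformations, each with $0\le s\le1$:

- (I) $M=(1-s)\ell_0^{-2}\Pi+sM_{\ell_0}$.
- (II) $M=(1-s)M_\ell+sM_{\ell/2}$, successively for $\ell=\ell_0,\ell_0/2,\dots,2$.
- (III) $M=M_1=1$, with potentials $(1-s)V_i+sV_i^{\rm har}$.

These are regulators at scales $\ell_0$, $\ell$ and $1$. Only in (I) does $K$ depend on $N$.

By the Feynman–Kac formula, $Z_{ij}$ is the normalization of a measure $\langle\cdot\rangle_{ij}$ on paths with time circle $[-T,T]$. Its action is
$$S=\int d\tau\Big\{\sum_x\Big[\tfrac12|\partial_\tau\phi|^2+V_\tau(\nabla\phi)+\tfrac12\mu_\tau^2|\phi|^2\Big]+\tfrac12\langle\phi,M\phi\rangle\Big\},$$
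where the couplings are those of $H_i$ for $\tau<0$ and of $H_j$ for $\tau>0$. Differentiating (9) gives
$$\frac{d\Phi}{ds}=-\frac{|\Lambda|}2\int_{-T}^T Y(\tau)\,d\tau,\qquad Y(\tau)=\langle O(\tau)\rangle_{12}-\langle O(\tau)\rangle_{ii}.\tag{11}$$
Here $i=1$ for $\tau<0$ and $i=2$ for $\tau>0$. In the three cases the density $O$ is, respectively,
$$\tfrac12\ell_0^{-2}(|Q_{\ell_0}\phi|^2-|\Pi\phi|^2),\qquad \tfrac12\ell^{-2}(4|Q_{\ell/2}\phi|^2-|Q_\ell\phi|^2),\qquad (V_i^{\rm har}-V_i)(\nabla\phi).$$

We use two standard facts about these uniformly log-concave measures. First, consider the Langevin equation in an auxiliary time $t$,
$$\partial_t\phi=\partial_\tau^2\phi-\nabla^*V_\tau'(\nabla\phi)-\mu_\tau^2\phi-M\phi+\sqrt2\,\xi,\tag{12}$$
with white noise $\xi$. Apart from $\partial_\tau^2\phi$, its drift is minus the Lipschitz gradient of a convex functional on $L^2$. Such a strictly dissipative equation has a unique stationary solution, which is a function of the noise and has law $\propto e^{-S}$ at each $t$ [13]. Second, the Brascamp–Lieb inequality [14], with (4) and (10), gives
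$${\rm Var}\,\langle G,\phi\rangle\le C\langle G,(-\partial_\tau^2+\nabla^*\nabla+\ell^{-2})^{-1}G\rangle.\tag{13}$$

The field has mean zero. For $\theta\ne0$ this follows from evenness. For $\theta=0$ it follows from translation invariance, the center of mass being a centered Gaussian. Write $\hat\phi_k=|\Lambda|^{-1/2}\sum_xe^{-ik\cdot x}\phi_x$. At fixed $\tau$ and for $1\le\rho\le\ell$, (13) yields
$$\mathbb E|\hat\phi_k|^2\le C/|k|,\qquad \mathbb E|Q_\rho\phi|^2\le C\ell\rho^{-d},\qquad \mathbb E|M\phi|^2\le C\ell^{-d-3}.\tag{14}$$

*Short scales and locality.—* We view all fields as (anti)periodic functions of $z=(\tau,x)\in\mathbb R\times\mathbb Z^d$. To drive different systems by one white noise, we restrict that noise to a fundamental domain of each system and extend it (anti)periodically. Write $D=(\partial_\tau,\nabla)$, let $B_r$ be a box of radius $r$ centered at $z_0=(\tau_0,x_0)$, and let $\int$ include the sum over $x$.

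Suppose that two stationary solutions $\phi,\phi'$ have the same $V_\tau$, $\mu_\tau$ and noise in a box. There $w=\phi-\phi'$ solves
$$\partial_tw+D^*aDw+\mu_\tau^2w=F,\qquad a={\rm diag}\Big(1,\int_0^1V_\tau''(\nabla\phi'+r\nabla w)\,dr\Big),\tag{15}$$
with $F=M'\phi'-M\phi$. The noise has cancelled, so $w$ is locally $H^1$ in $\tau$ and the usual energy identity applies.

Let $\delta\ge4$. Take a $C/\delta$-Lipschitz cutoff $\eta$, equal to one on $B_{r+1}$ and supported in $B_{r+\delta-1}$. The product rule and Young's inequality give
$$\int D(\eta^2w)\cdot aDw\ \ge\ c\int|D(\eta w)|^2-C\delta^{-2}\int_{B_{r+\delta}}|w|^2.\tag{16}$$
Test (15) with $\eta^2w$. The time derivative has zero mean by stationarity, so
$$\mathbb E\int_{B_r}|Dw|^2\le C\,\mathbb E\int_{B_{r+\delta}}\big(\delta^{-2}|w|^2+\delta^2|F|^2\big).\tag{17}$$

**Lemma 1.** *Suppose that two systems have the same $\ell$-regulator, and the same couplings and noise in $B_R$, with $R\ge C\ell$. Then*
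$$\sum_{|x-x_0|_\infty\le\ell}\mathbb E|w(\tau_0,x)|^2\le C\ell\,e^{-cR/\ell}.\tag{18}$$

*Proof.* Define
$$J(r)=\mathbb E\int_{B_r}|Dw|^2,\qquad e(r)=J(r)+\ell^{-2}\,\mathbb E\int_{B_r}|w|^2.$$
We first show that $e(\ell)\le C$. We use the Poincaré inequality
$$\int_{B_r}|w|^2\le2\int_{B_r}|Q_\rho w|^2+C\rho^2\int_{B_{r+\rho}}|\nabla w|^2,\tag{19}$$
whose last term is absent for $\rho=1$. For a small $\varepsilon$, put
$$\rho_j=2^{-j}\ell,\qquad \delta_j=\rho_j/\varepsilon,\qquad r_0=2\ell,\qquad r_{j+1}=r_j+2\delta_j.$$
All the $r_j$ are at most $C_\varepsilon\ell$. Combining (17), (19) and (14) gives
$$J(r_j)\le C\varepsilon^2J(r_{j+1})+C_\varepsilon2^{(d+2)j},$$
with $C$ independent of $\varepsilon$. The first term is absent once $\rho_j=1$. Choosing $C\varepsilon^2\le2^{-d-3}$ and iterating, we get $J(2\ell)\le C$. Then (19) with $\rho=\ell$ gives $e(\ell)\le C$. The argument applies to every box of radius $\ell$ that meets $B_{R/2}$, so $e(R/2)\le C(R/\ell)^{d+1}$.

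Next take $\delta\ge4K\ell$ and keep the term $Mw$ on the left of (15). At each $\tau$,
$$\langle\eta^2w,Mw\rangle-\langle\eta w,M\eta w\rangle=\tfrac12\sum_{x,x'}M(x-x')(\eta_x-\eta_{x'})^2\,w_x\cdot w_{x'}.$$
Since $\sum_x|M(x)||x|^2\le C$, the time integral of this difference is at most $C\delta^{-2}\int_{B_{r+2\delta}}|w|^2$ in absolute value. Now (16), and (10) applied to $\eta w$, give
$$e(r)\le C(\ell/\delta)^2e(r+2\delta).$$
For $\delta$ a large multiple of $\ell$ the prefactor is at most $\frac12$. Iterating up to radius $R/2$ yields $e(\ell)\le Ce^{-cR/\ell}$. Finally, (18) follows from the elementary bound
$$|w(\tau_0,x)|^2\le C\int_{|\tau-\tau_0|\le\ell}\big(\ell^{-1}|w|^2+\ell|\partial_\tau w|^2\big)d\tau.\qquad\square$$

By (18), (14) and the Cauchy–Schwarz inequality, the means of $O$ in the two systems differ by at most $C\ell^{-d-1}e^{-cR/\ell}$. For $R<C\ell$ this bound follows from (14) alone.

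We apply this twice. First compare the measures $12$ and $ii$, which have the same couplings up to the nearest interface. Then compare two tori $\Lambda,\Lambda'$ with all sides at least $L$, whose noises coincide in a box of radius $L/3$. The results are
$$|Y(\tau)|\le C\ell^{-d-1}e^{-c\,{\rm dist}(\tau,\{0,\pm T\})/\ell},\qquad |Y_\Lambda(\tau)-Y_{\Lambda'}(\tau)|\le C\ell^{-d-1}e^{-cL/\ell}.\tag{20}$$
The first bound holds for all three deformations; in (I), $\Pi\phi$ is either zero or a spatial average of $Q_{\ell_0}\phi$. The second holds for (II) and (III), where the kernel $M$ does not depend on the torus.

*Long scales and homogenization.—* Fix one potential $V$, with $\mu=0$ and regulator $M_\ell$. By Lemma 1, the stationary solutions converge in $L^2$ at each point as the fundamental domain exhausts $\mathbb R\times\mathbb Z^d$. The limit $\phi^\ell$ does not depend on how the domains are placed. It is therefore a function of the noise that is covariant under translations of $t,\tau,x$.

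Use (17) with $r=\delta=\ell$ and (14), first in finite volume. This gives $\mathbb E|\nabla\phi^\ell-\nabla\phi^{2\ell}|^2\le C/\ell$. Hence $\nabla\phi^\ell$ converges in $L^2$, along powers of two, to a stationary field $\Theta$. Put $a_\infty={\rm diag}(1,V''(\Theta))$.

For a box $B$ of radius $\varepsilon L$, with $\varepsilon>0$ fixed, write $\langle\!\langle\cdot\rangle\!\rangle=L^{-d-1}\mathbb E\int_B$. Let $\phi$ belong to a system with a regulator of type (I). Suppose that, in the doubled box, it has potential $V$, no pinning, and the same noise as $\Theta$. Comparing $\phi$ with $\phi^{\ell_0}$ by (17) gives
$$\langle\!\langle|\nabla\phi-\Theta|^2\rangle\!\rangle\to0,\qquad\text{hence}\qquad\langle\!\langle|V''(\nabla\phi)-V''(\Theta)|^2\rangle\!\rangle\to0.\tag{21}$$
The second limit holds because $V''$ is bounded and continuous and $\Theta$ has a fixed law.

**Lemma 2.** *There is a constant matrix $\bar a={\rm diag}(1,\bar A)$, depending only on $V$, with the following property. Let $w,a,F$ be stationary in $t$ jointly with the noise, and let $\partial_tw+D^*aDw=F$ in $B$. Assume that $a$ is symmetric and uniformly bounded, and that*
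$$\langle\!\langle|a-a_\infty|^2\rangle\!\rangle\to0,\qquad\langle\!\langle|Dw|^2+L^{-2}|w|^2+L^2|F|^2\rangle\!\rangle\le C.$$
*Then $\langle\!\langle\psi\,(a-\bar a)Dw\rangle\!\rangle\to0$ for every deterministic $\psi$ supported inside $B$ with $|D^j\psi|\le CL^{-j}$, $j=0,1,2$.*

*Proof.* We use oscillating test functions [15]. Translations act by commuting unitaries on the square-integrable functions of the noise. In their joint spectral representation, $\partial_t$ and $D$ are multipliers $i\omega$ and $\hat D$. By ergodicity under spatial translations, the subspace $\hat D=0$ consists of the constants.

Let $P$ project onto the closure of the range of $D$. On that space $\mathcal J=\partial_t(D^*D)^{-1}$ is skew-adjoint, and $Pa_\infty P$ is bounded and strictly positive. So for each constant vector $\zeta$ there is a unique solution $X$ of
$$(Pa_\infty P-\mathcal J)X=-Pa_\infty\zeta.$$
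Define $\bar a^{\mathsf T}\zeta=\mathbb E\,a_\infty(\zeta+X)$. We have $\mathbb EX=0$, and $X=0$ when $\zeta$ points in the $\tau$ direction. Thus $\bar a$ has the stated block form.

The field $\sigma_\infty=a_\infty(\zeta+X)-\bar a^{\mathsf T}\zeta$ has mean zero and satisfies $P\sigma_\infty=\mathcal JX$. Project $X$ and $\sigma_\infty$ onto the spectral set $\{|\omega|\le m,\ m^{-1}\le|\hat D|\le m\}$. The results are stationary fields $D\varphi$ and $\sigma$ with
$$D^*\sigma=\partial_t\varphi,\qquad (a_\infty-\bar a^{\mathsf T})\zeta=\sigma-a_\infty D\varphi+r_m,$$
where $\mathbb E|r_m|^2\to0$ as $m\to\infty$.

Fix $m$. Testing the equation for $w$ with $\psi\varphi$ and using stationarity in $t$ gives
$$\langle\!\langle\psi\,D\varphi\cdot aDw\rangle\!\rangle=\langle\!\langle\psi\,w\cdot\partial_t\varphi\rangle\!\rangle+O(1/L).$$
Integration by parts gives
$$\langle\!\langle\psi\,\sigma\cdot Dw\rangle\!\rangle=\langle\!\langle\psi\,w\cdot D^*\sigma\rangle\!\rangle+\text{terms of the form }\langle\!\langle w\,(D\psi)\,\sigma\rangle\!\rangle.$$
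The spectrum of $\sigma$ avoids $\hat D=0$, so each of its components is $D^*$ of a stationary $L^2$ field. A second integration by parts therefore shows that the last terms are $O(1/L)$.

Subtracting the two identities, we find $\langle\!\langle\psi\,(\sigma-aD\varphi)\cdot Dw\rangle\!\rangle\to0$. We may interchange $a$ and $a_\infty$ in these expressions, because $|D\varphi|^2$ is uniformly integrable. It follows that
$$\limsup_{L\to\infty}|\langle\!\langle\psi\,\zeta\cdot(a-\bar a)Dw\rangle\!\rangle|\le C(\mathbb E|r_m|^2)^{1/2}.$$
Let $m\to\infty$. $\square$

We now identify $\bar A$. Take a periodic cube, the regulator (I) with $s=0$, and the potentials $V$ and $V(\epsilon u+\cdot)$. Let $\phi$ and $\phi^\epsilon$ be the solutions with the same noise. Their centers of mass coincide, so $v=(\phi^\epsilon-\phi)/\epsilon$ solves
$$\partial_tv+D^*a(\zeta+Dv)=0,\qquad\zeta=(0,u),$$
with $a$ an average of Hessians as in (15).

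Testing with $v$ and using translation invariance gives $\mathbb E\,Dv\cdot a(\zeta+Dv)=0$. Since also $\mathbb EDv=0$, we obtain
$$\mathbb E|Dv|^2\le C,\qquad a_-|u|^2\le\mathbb E\,\zeta\cdot a(\zeta+Dv)\le a_+|u|^2.$$
The Poincaré inequality on the torus gives $\mathbb E|v|^2\le CL^2$. By (21), Lemma 2 applies to $w=u(x-x_0)+v$ whenever $\epsilon\to0$ and $L\to\infty$. It gives
$$\epsilon^{-1}\,\mathbb E\big[V'(\epsilon u+\nabla\phi^\epsilon)-V'(\nabla\phi)\big]\to\bar Au.$$
At fixed $L$, let $T\to\infty$ and then $\epsilon\to0$. By the Hellmann–Feynman theorem the left side tends to $L^{-d}E_L''(0)u$. Choosing $\epsilon$ small and then $T$ large for each $L$, we conclude that (5) exists, that $A=\bar A$, and that $a_-\le A\le a_+$.

*Crossing the interface.—* The next lemma shows that the microscopic structure of the interface leaves no trace on long wavelengths.

**Lemma 3.** *Fix $N$. The change of $\Phi$ along (I) is the same, up to $o(1)$, for the pair $(V_1,V_2)$ and for the pair $(V_1^{\rm har},V_2^{\rm har})$.*

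*Proof.* Passing to a subsequence, assume that $\theta$ is fixed and that $L_j/L$ and $\ell_0/L$ converge. Fix $s$, one of the three path measures, and a nonzero momentum $k_j=2\pi(m_j+\theta_j)/L_j$ with fixed $m$. Then $Lk\to\bar k\neq0$ and $L^2\hat M(k)\to\nu\ge0$.

Add a smooth source $\epsilon G$ to (12). This tilts the stationary law by $e^{\epsilon\langle G,\phi\rangle}$. The difference quotient of the two solutions obeys an equation of the form (15), and it is bounded in the energy norm by (10). A weak limit as $\epsilon\to0$ is a stationary solution of
$$\partial_tw+D^*aDw+\mu_\tau^2w+Mw=G,\qquad a={\rm diag}(1,V_\tau''(\nabla\phi)),$$
with $\mathbb E\langle G',w\rangle={\rm Cov}(\langle G',\phi\rangle,\langle G,\phi\rangle)$ for every test function $G'$. This is the Helffer–Sjöstrand representation.

By linearity we may take $G=L^{-1}\gamma(\tau/L)e^{ik\cdot x}$, with $\gamma\in C_c^\infty(\mathbb R;\mathbb C^n)$. The energy estimate reads
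$$\mathbb E\int\big(|Dw|^2+L^{-2}|w|^2+\mu_\tau^2|w|^2\big)\le CL^{d+1}.\tag{22}$$
Consequently
$$W_L(y)=\frac1{L|\Lambda|}\sum_xe^{-ik\cdot x}\,\mathbb Ew(Ly,x)$$
is bounded in $H^1$. Let $W\in H^1(\mathbb R)$ be a local weak limit.

Suppose first that $\mu=0$. Take the mean of the equation for $w$ and test it with $\psi(\tau/L)e^{-ik\cdot x}/|\Lambda|$, where $\psi\in C_c^\infty(\mathbb R)$ may be nonzero at the interface. We must pass to the limit in the flux $\mathbb E[aDw]$.

On $|\tau|\ge\varepsilon L$, use a partition of unity into boxes. By (21), (22) and Lemma 2 with $F=G-Mw$, the flux can be replaced there by ${\rm diag}(1,A_i)\,\mathbb EDw$. By (22) and the Cauchy–Schwarz inequality, the strip $|\tau|\le2\varepsilon L$ contributes $O(\sqrt\varepsilon)$ to either expression. Letting $L\to\infty$ and then $\varepsilon\to0$, we find
$$-W''+\big(\Omega_{i(y)}(\bar k)^2+\nu\big)W=\gamma\tag{23}$$
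weakly on the whole line, where $i(y)$ labels the Hamiltonian acting at time $Ly$. In particular, no term is concentrated at $y=0$.

If $\mu>0$, (22) forces $W=0$ wherever $H_2$ acts. On the remaining region the same argument gives (23), with Dirichlet conditions. In either case $W$ is unique and depends on the potentials only through $A_1,A_2$.

The covariance identity now gives
$$L^{-1}\,\mathbb E\Big|\int\bar\gamma(y)\cdot\hat\phi_k(Ly)\,dy\Big|^2\to\int\bar\gamma\cdot W\,dy.$$
By (13) the left side is at most $C\|\gamma\|_{H^{-1}}^2$. Point masses belong to $H^{-1}(\mathbb R)$, so we may approximate them by smooth $\gamma$. Thus, for each $y$, $L^{-1}\mathbb E|\hat\phi_k(Ly)|^2$ has a limit determined by $A_1,A_2$. The harmonic pair has the same elastic tensors and hence the same limit.

Finally, for (I),
$$L|\Lambda|\,\langle O(Ly)\rangle=\frac{L^2}{2\ell_0^2}\sum_{k\ne0}|\hat Q_{\ell_0}(k)|^2\,L^{-1}\langle|\hat\phi_k(Ly)|^2\rangle.$$
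We have $\sum_k|\hat Q_{\ell_0}(k)|^2=|\Lambda|\ell_0^{-d}\le C$. By (14), the modes with $L|k|>p$ therefore contribute at most $C/p$. So the values of $L|\Lambda|Y(Ly)$ for the two pairs differ by $o(1)$ at every $y\ne0$. By (20) they are bounded by $Ce^{-c|y|}$ for $L|y|\le T/2$. The second interface contributes equally, by reflection. Dominated convergence in $(s,y)$, applied to (11), finishes the proof. $\square$

*Fidelity and the harmonic crystal.—* We now prove (6). Put $\beta(\Lambda)=\ln\mathcal F-\ln\mathcal F^{\rm har}$. Take two tori $\Lambda,\Lambda'$ with sides in $[L,b_*L]$, possibly with different boundary conditions.

At the start of (I), the regulator acts only on the center of mass, whose contribution is the same for the original and the harmonic pair. Choose $T$ so large that the difference between their values of $\Phi$ is within $1/L$ of $\beta$, on both tori.

Connect the two pairs as follows. Follow (I) and (II) for the original pair, then (III), and then (II) and (I) backwards for the harmonic pair. By Lemma 3, the two passages through (I) cancel up to $o(1)$ on each torus.

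For every other step, take the geometric mean of the two bounds on $|Y_\Lambda-Y_{\Lambda'}|$ supplied by (20), and integrate over $\tau$. By (11), the changes of $\Phi/|\Lambda|$ and $\Phi/|\Lambda'|$ in that step differ by at most $C\ell^{-d}e^{-cL/\ell}$. Here $C,c$ do not depend on $N$. Summing over the dyadic scales $\ell\le L/N$ gives
$$\limsup_{L\to\infty}L^d\,\Big|\frac{\beta(\Lambda)}{|\Lambda|}-\frac{\beta(\Lambda')}{|\Lambda'|}\Big|\le C\sum_{j\ge0}(2^jN)^de^{-c2^jN}.\tag{24}$$
The left side does not depend on $N$, so it vanishes.

For periodic cubes of side $2^j$, consecutive values of $\beta/|\Lambda|$ thus differ by $o(2^{-jd})$. They converge to a limit $c_0$, with error $o(2^{-jd})$. Comparing an arbitrary torus with a dyadic cube of comparable size gives (6). This proves Theorem 1.

*Terms of order one.—* Harmonic ground states are Gaussian, so
$$\ln\mathcal F^{\rm har}=\sum_{k\ne0}h^{\rm lat}(k).$$
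Here $h^{\rm lat}$ is (7) with $\Omega_i^2$ replaced by $\mu_i^2+\sum_{j,l}(e^{-ik_j}-1)(e^{ik_l}-1)A_i^{jl}$.

We first check that (8) is well defined. For two cutoffs $\chi,\tilde\chi$, the function $h(\chi-\tilde\chi)$ is smooth and compactly supported. By Poisson summation, the two brackets in (8) differ by $O(1/R)$. Taking $\tilde\chi=\chi(\cdot/r)$ with $1\le r\le2$ and summing over octaves shows that the limit exists. The same estimate shows that it does not depend on $\chi$.

Let $\mu=0$. Near $k=0$, $h^{\rm lat}$ is a smooth function of $(|k|,k/|k|)$ that equals $h$ at $|k|=0$. Choose $\chi(k/2\pi)$ supported inside the Brillouin zone, and write
$$h^{\rm lat}=h\,\chi(\cdot/2\pi)+r,\qquad r(0)=0.$$
The periodic remainder is smooth away from the origin and obeys $|\partial^\alpha r|\le C_\alpha|k|^{1-|\alpha|}$. A dyadic decomposition in $|k|$ shows that its Fourier coefficients are $O(|x|^{-d-1})$. By Poisson summation, $\sum_kr(k)$ equals $|\Lambda|$ times the mean of $r$, up to $O(1/L)$.

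The sum of $h\chi$ is the sum in (8) with $R=L$. Together with (6), this proves Theorem 2, with $f=-c_0-\int h^{\rm lat}\,d^dk/(2\pi)^d$.

If $h$ is constant, Poisson summation applied to $\chi$ reduces (8) to
$$g=\frac{\det[(\Omega_1+\Omega_2)/2]^{1/2}}{(\det\Omega_1\det\Omega_2)^{1/4}}\quad(\theta=0),\qquad\qquad g=1\quad(\theta\ne0).\tag{25}$$
This covers every chain, and every scalar crystal with isotropic $A_i$ in any dimension.

*The 1+1 case.—* For $d=n=1$, write $A_i=\lambda_i^2$. The low-energy action is $\frac12\int[(\partial_\tau\phi)^2+\lambda_i^2(\partial_x\phi)^2]$, and rescaling time shows that $\lambda_i$ is the stiffness. So (25) is exactly (2), with $\lambda_i$ the fully renormalized coupling. It also gives the value $g=1$ predicted in [1] for antiperiodic fields.

Now let $\mu>0$ and $\theta=0$. Then
$$h^{\rm lat}(k)=\tfrac14\ln\big(2\lambda_1|\sin(k/2)|\big)+r(k),$$
where $r$ is smooth on $[0,2\pi]$ and $r(0)=r(2\pi)=\frac14\ln(4/\mu)$. The identity $\prod_{k\ne0}2|\sin(k/2)|=L$, the trapezoid rule and (6) give
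$$\mathcal F=\Big(\frac{\mu L}{4\lambda_1}\Big)^{1/4}e^{-fL}(1+o(1)).$$

To compare with [1], restore the center of mass $X=L^{-1/2}\sum_x\phi_x$ and identify $\phi$ with $\phi+2\pi$. Then $X$ lives on a circle of length $2\pi\sqrt L$. The critical state is constant on this circle. The pinned state is the periodization of $(\mu/\pi)^{1/4}e^{-\mu X^2/2}$. Their overlap is $(\pi\mu L)^{-1/4}$, up to exponentially small corrections. Both $\mu$ and the power of $L$ cancel from the total prefactor, which is
$$g=2^{-1/2}(\pi\lambda_1)^{-1/4}.$$
This is the Dirichlet boundary factor used in [1].

*The 2+1 case.—* For anisotropic crystals, $g$ depends on the shape of the torus. Take $n=1$, diagonal $A_i$, and a periodic $L\times bL$ torus. Define
$$U(t)=h(1,t)-h(0,1),\qquad \hat U(p)=\int U(t)e^{-2\pi ipt}\,dt.$$
The function $U$ is smooth, even and $O(t^{-2})$, and $\hat U$ decays faster than any power. We claim that
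$$\ln g=-h(0,1)-\frac b6\,\hat U(0)+4b\sum_{m,j\ge1}m\,\hat U(bmj).\tag{26}$$

The constant part $h(0,1)$ of $h$ gives the first term. For the remainder $U(q_2/|q_1|)$, use a product cutoff $\chi_1(q_1)\chi_1(q_2)$. The factor in $q_2$ can be dropped by Poisson summation, since $U(q_2/|q_1|)\chi_1(q_1)(1-\chi_1(q_2))$ is smooth with integrable derivatives. The row $q_1=0$ vanishes, and each row $q_1=m\ne0$ sums to $b|m|\sum_{j\in\mathbb Z}\hat U(b|m|j)$. The terms with $j\ne0$ give the double sum in (26). The terms with $j=0$ give the second term, by the Euler–Maclaurin limit
$$\sum_m|m|\chi_1(m/R)-\int|q|\chi_1(q/R)\,dq\to-\tfrac16.$$

For example, take $A_1=1$ and $\alpha\ne1$. If $A_2={\rm diag}(\alpha,1)$, then $U<0$ and $\ln g\to+\infty$ linearly in $b$. If $A_2={\rm diag}(1,\alpha)$, then $U>0$ and $\ln g\to-\infty$. So the bound $g\ge1$, which (25) gives for any two gapless chains, fails in two dimensions.

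*Conclusions.—* For the Hamiltonians (3) and (4), the term of order one in the fidelity is that of a harmonic crystal with the exact elastic constants. This proves the prediction of [1] for a class of interacting chains at arbitrary coupling. It also shows that universality persists in every dimension without conformal invariance, with $g$ given by (8).

The proof uses both bounds in (4) and gives no rate of convergence. It does not cover quartic potentials, the XXZ chain, or the quantum vertex model also discussed in [1].
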